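# Bounded cohomology of area-preserving homeomorphism groups has the largest possible dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed surface $S$ and every $d\ge3$, the reduced exact bounded cohomology of $\mathrm{Homeo}_0(S,\mu)$ in degree $d$ has dimension exactly $2^{2^{\aleph_0}}$. For a closed manifold of dimension at least three whose fundamental group has an acylindrically hyperbolic quotient, we construct continuum many exact classes in each of degrees two and three that generate a free graded-commutative algebra. No orientability is assumed.

## 1. Introduction

Let $M$ be a closed connected smooth manifold. Let $\mu$ be a good measure on $M$, that is, a finite nonatomic Borel measure of full support. Let $G=\mathrm{Homeo}_0(M,\mu)$ be the identity component of the group of $\mu$-preserving homeomorphisms. Cohomology is that of discrete groups, with real coefficients. We write $\overline H_b^d$ for bounded cohomology modulo classes of seminorm zero. The image in it of $EH_b^d=\ker(H_b^d\to H^d)$ is denoted $\overline{EH}_b^d$. Put $\mathfrak c=2^{\aleph_0}$.

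**Known results.** Building on [BM, Ki, Ni], Brandenbursky [B2] proved that $\dim\overline{EH}_b^d(G)=\infty$ for all $d\ge2$ when $M$ is nonorientable and hyperbolic. In [B1] he proved the same for oriented manifolds of dimension at least three under hypotheses on $\pi_1M$, for example that it surjects onto $F_2$. For closed surfaces, infinite dimensionality was known in the following cases.

| Surface | Degrees | Source |
|---|---|---|
| negative Euler characteristic | all $d\ge2$ | [B1], [B2] |
| torus, Klein bottle | even $d$ | [B1], [B3] |
| sphere | $d=2$ | [CHMSS] |

In the remaining cases, [B1, B3] prove that $\dim\overline H_b^d(G)=\infty$, without exactness. The classes in [B1, B2, B3] are transferred from countable groups, so those constructions give $\mathfrak c$ classes and no more.

**New results.**

**Theorem A.** *Let $S$ be any closed connected surface, let $\mu$ be a good measure, and let $G=\mathrm{Homeo}_0(S,\mu)$.*

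*(a) For every $d\ge3$,*
$$\dim\overline{EH}_b^d(G)=2^{\mathfrak c}.$$
*Moreover, $\dim\overline H_b^2(G)=2^{\mathfrak c}$ and $\dim\overline{EH}_b^2(G)\ge\mathfrak c$.*

*(b) The algebra $\overline H_b^*(G)$ contains a free graded-commutative algebra on $2^{\mathfrak c}$ generators of degree two and $2^{\mathfrak c}$ exact generators of degree three. The generators extend to the full group $\mathrm{Homeo}(S,\mu)$.*

Since $|G|=\mathfrak c$, there are only $2^{\mathfrak c}$ cochains on $G$, so the value $2^{\mathfrak c}$ is the largest possible. Theorem A improves the known bound for every closed surface. It also supplies all the cases missing from the table.

**Theorem B.** *Let $\dim M\ge3$, and suppose that $\pi_1M$ has an acylindrically hyperbolic quotient. Then $\overline H_b^*(G)$ contains a free graded-commutative algebra on $\mathfrak c$ exact generators of degree two and $\mathfrak c$ exact generators of degree three. In particular, $\dim\overline{EH}_b^d(G)\ge\mathfrak c$ for all $d\ge2$. Equality holds for $d=2$.*

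The new points in Theorem B are the free algebra, the nonorientable manifolds that are not hyperbolic, and the upper bound in degree two. Together the two theorems strengthen the main theorem of [B2] in every dimension. We do not determine the exact dimension of $\overline{EH}_b^d(G)$ when $\dim M=d=2$, or when $\dim M\ge3$ and $d\ge3$.

**Method.** We build cocycles from $k$ random points of $S$, with norm bounded independently of $k$. They detect braiding in regions of area about $1/k$. A homeomorphism can braid independently at infinitely many scales, so the limits of these cocycles along different ultrafilters are independent. Exactness in degree three comes from using a nontrivial cocycle that is a pointwise limit of bounded coboundaries.

Integration over configurations goes back to Gambaudo and Ghys; see [BM, Ki]. Testing cup products on commuting free groups follows [Ni, B1]. Other borrowed ideas are credited where they are used.

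## 2. Preliminaries

Cochains are homogeneous and left-invariant. A cocycle is exact if and only if it vanishes on all finite cycles. Hence **a pointwise limit of exact cocycles is exact**. The exact classes form a closed ideal in the graded-commutative algebra $\overline H_b^*$.

We have $\overline H_b^2=H_b^2$, and $EH_b^2$ is the space of homogeneous quasimorphisms modulo homomorphisms. An infinite-dimensional Banach space has dimension at least $\mathfrak c$.

We use the following results.

* **Oxtoby–Ulam** [OU]. Two good measures of equal mass on a compact connected manifold, both vanishing on the boundary, differ by a homeomorphism fixing the boundary pointwise. We therefore assume that $\mu$ is a Riemannian probability measure.
* **Fathi** [Fa]. The mass flow homomorphism, from $G$ to the quotient of $H_1(M;\mathbb R)$ by a discrete subgroup, is continuous. Its kernel is generated by elements supported in balls, and is perfect if $\dim M\ge3$. On a surface, every $\mu$-preserving homeomorphism isotopic to the identity lies in $G$.
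* **Dahmani–Guirardel–Osin** [DGO, Theorem 6.14, Proposition 4.33], with [Os, Theorem 1.2]. An acylindrically hyperbolic group with no nontrivial finite normal subgroup contains hyperbolically embedded free subgroups of every finite rank. These subgroups are malnormal.

We also note that a homomorphism $F_{r+1}\to\mathbb Z/2$ vanishes on some free factor of rank $r$.

### Detecting products

Let $H_1,\dots,H_s$ be groups, and let $\mathrm{pr}_i$ be the projections of their product. Let $\ell_i$ be a continuous functional on $\overline H_b^{d_i}(H_i)$, where $d_i\in\{2,3\}$. By Hahn–Banach, $\ell_i$ extends to a bounded functional on bounded cochains that vanishes on bounded coboundaries.

For a bounded cochain $c$ of degree $\sum d_i$ on $\prod H_i$, consider the bounded function
$$(\sigma_1,\dots,\sigma_s)\mapsto c(\sigma_1\times\dots\times\sigma_s).$$
Here $\sigma_i$ is a $d_i$-simplex of $H_i$, and $\times$ is the shuffle product. Apply $\ell_s$ in the last variable, then $\ell_{s-1}$ in the previous one, and so on. Call the result $L(c)$. The functional $L$ is bounded, and by the Leibniz rule it vanishes on bounded coboundaries. It therefore descends to $\overline H_b^*$.

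Let $u_1,\dots,u_r$ be classes on the factors, each of degree two or three, with total degree $\sum d_i$. Then $L(\mathrm{pr}_{i_1}^*u_1\cdots\mathrm{pr}_{i_r}^*u_r)=0$ unless $l\mapsto i_l$ is a bijection onto $\{1,\dots,s\}$ and $\deg u_l=d_{i_l}$. If $\deg u_i=d_i$, then
$$L(\mathrm{pr}_1^*u_1\cdots\mathrm{pr}_s^*u_s)=\prod_i\ell_i(u_i).\tag{1}$$

To see this, choose alternating representatives. A shuffle contributes only if its first $\deg u_1$ steps are in the factor $i_1$, the next $\deg u_2$ steps are in the factor $i_2$, and so on. Both assertions follow, since neither $2$ nor $3$ is a sum of two or more numbers from $\{2,3\}$.

**Lemma 1.** *Let $U_\alpha\in\overline H_b^*(G)$ be classes of degrees $|\alpha|\in\{2,3\}$. Suppose that for every finite set $I$ of indices and every list $\alpha_1,\dots,\alpha_s\in I$, with repetitions allowed, there are a group $H$, homomorphisms $\rho_m:H^s\to G$, classes $u_{\beta,i}\in\overline H_b^{|\beta|}(H)$ and continuous functionals $\ell_i$ on $\overline H_b^{|\alpha_i|}(H)$ such that, for $\beta\in I$,*
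$$\rho_m^*U_\beta\longrightarrow\sum_i\mathrm{pr}_i^*u_{\beta,i},\qquad \ell_i(u_{\beta,i})=\delta_{\beta,\alpha_i}\ \text{ whenever }|\beta|=|\alpha_i|.$$
*Then the $U_\alpha$ freely generate a graded-commutative algebra.*

*Proof.* Take a homogeneous linear relation between distinct monomials in which no odd generator is repeated. Let $I$ contain all indices that occur, and let $U_{\alpha_1}\cdots U_{\alpha_s}$ be one of the monomials. By the computation above, $\lim_m L\circ\rho_m^*$ vanishes on the other monomials. On the chosen one its value is $\prod_\alpha n_\alpha!$, where $n_\alpha$ is the multiplicity of $\alpha$. So the coefficient of that monomial is zero. ∎

## 3. An extension lemma with uniform constants

A *projection system with constant $\theta>0$* consists of:

* sets $\mathcal X$ and $\mathbf Y$;
* for each $Y\in\mathbf Y$, a metric space $C_Y$ whose bounded subsets are finite, and a map $\pi_Y:\mathcal X\to C_Y$;
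* for distinct $Y,Z\in\mathbf Y$, a subset $\pi_Y(Z)\subset C_Y$ of diameter at most $\theta$.

Say that $x\in\mathcal X$ *lies in* $W\in\mathbf Y$ if $\pi_Y(x)\in\pi_Y(W)$ for all $Y\ne W$. We require two axioms.

**(P1)** For all $x$ and all $Y\ne Z$, either $\pi_Y(x)\in\pi_Y(Z)$ or $\pi_Z(x)\in\pi_Z(Y)$.

**(P2)** For every $W$, some $x$ lies in $W$.

Call a cochain on a metric space *$R$-null* if it is alternating and vanishes on all tuples of diameter at most $R$. The coboundary of an $R$-null cochain is $R$-null.

The next lemma combines the extension formula of [FPS] with the idea of modifying projections from [BBFS].

**Lemma 2.** *Let $R\ge28\theta$ and $d\ge2$. To each uniformly bounded family $c=(c_Y)$ of $R$-null $d$-cochains on the spaces $C_Y$ one can associate an alternating $d$-cochain $\hat c$ on $\mathcal X$. The construction commutes with isomorphisms of projection systems and has the following properties.*

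1. *We have $\|\hat c\|_\infty\le d(d+1)\sup_Y\|c_Y\|_\infty$. The map $c\mapsto\hat c$ commutes with $\delta$ and with pointwise limits.*
2. *If $\operatorname{diam}\{\pi_Y(x_0),\dots,\pi_Y(x_d)\}\le R-8\theta$ for all $Y$, then $\hat c(x_0,\dots,x_d)=0$.*
3. *If $x_0,\dots,x_d$ lie in $W$, then $\hat c(x_0,\dots,x_d)=c_W(\pi_Wx_0,\dots,\pi_Wx_d)$.*

*Proof.* Put $d_Y(u,v)=\operatorname{diam}(\pi_Y(u)\cup\pi_Y(v))$. This satisfies the triangle inequality. By (P1) and (P2), for $Y\ne Z$,
$$\min\{d_Y(Z,u),d_Z(Y,u)\}\le2\theta\qquad\text{for }u\in\mathcal X\cup(\mathbf Y\setminus\{Y,Z\}).\tag{2}$$

Fix $Y$. Write $x\sim_Yx'$ if there is a chain $x=x_0,Z_1,x_1,\dots,Z_n,x_n=x'$, with $n\ge0$ and $Z_i\ne Y$, such that
$$d_{Z_i}(Y,x_{i-1})>8\theta\quad\text{and}\quad d_{Z_i}(Y,x_i)>8\theta\qquad(1\le i\le n).$$
This is an equivalence relation.

*Claim. If $n\ge1$, some $Z\in\{Z_1,\dots,Z_n\}$ satisfies $d_Z(Y,x_i)>4\theta$ for all $i$.*

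The case $n=1$ is clear. For $n\ge2$, induction gives such a $Z$ for the chain from $x_0$ to $x_{n-1}$, and such a $Z'$ for the chain from $x_1$ to $x_n$. We may assume that $Z\ne Z'$. By (2), after reversing the chain if necessary, $d_{Z'}(Z,Y)\le2\theta$. For $i\ge1$ we get $d_{Z'}(Z,x_i)>2\theta$, and hence $d_Z(Z',x_i)\le2\theta$. Now $Z=Z_j$ for some $j\ge1$. Thus $d_Z(Y,x_j)>8\theta$ and $d_Z(x_j,x_n)\le4\theta$. So $d_Z(Y,x_n)>4\theta$, which proves the claim.

By the claim and (2), $d_Y(Z,x_i)\le2\theta$ for all $i$. So the image under $\pi_Y$ of the $\sim_Y$-class of $x$ has diameter at most $4\theta$, and is finite. Let $m_Y(x)$ be the uniform probability measure on this image. Extend $c_Y$ multilinearly and put
$$\hat c(x_0,\dots,x_d)=\sum_Yc_Y\bigl(m_Y(x_0),\dots,m_Y(x_d)\bigr).$$

The term indexed by $Y$ vanishes unless both of the following hold: the $x_i$ are pairwise inequivalent for $\sim_Y$, and $d_Y(x_i,x_j)>R-8\theta$ for some $i<j$. This proves property 2.

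We count the $Y$ that satisfy these two conditions for a fixed pair $x=x_i$, $y=x_j$. Fix a third entry $z$ of the tuple. Since $d_Y(x,y)>20\theta$, either $d_Y(x,z)>10\theta$ or $d_Y(y,z)>10\theta$. Suppose that two distinct such indices $Y,Y'$ satisfy the first alternative. By (2) we may assume that $d_{Y'}(Y,x)\le2\theta$. Then $d_{Y'}(Y,y)$ and $d_{Y'}(Y,z)$ exceed $8\theta$, so $y\sim_Yz$, a contradiction. The second alternative is symmetric.

Hence the sum runs over a set of at most $d(d+1)$ indices, and this set does not depend on $c$. Property 1 follows.

If all the $x_i$ lie in $W$, the terms with $Y\ne W$ vanish. Also $d_Z(W,x_i)\le\theta$ for all $Z\ne W$, so the $\sim_W$-class of $x_i$ is $\{x_i\}$. This proves property 3. ∎

## 4. Two cocycles on a hyperbolic tiling

Tile $\mathbb H^2$ by equilateral triangles, seven at each vertex. Let $V$ be the vertex set, with the graph metric. The symmetry group $\Delta$ of the tiling is the $(2,3,7)$ reflection group.

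The automorphism group $\mathrm{PGL}_2(\mathbb Z)$ of the Farey graph is the $(2,3,\infty)$ reflection group, so it surjects onto $\Delta$. Dividing by the kernel gives an equivariant $1$-Lipschitz map $\nu$ from the Farey vertices onto $V$.

Let $\Lambda<\mathrm{PSL}_2(\mathbb Z)$ be the free group generated by
$$a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$
Since $8\equiv1\pmod 7$, the elements $a^4,b^4$ have the same images in $\Delta$ as the two elementary generators of $\mathrm{PSL}_2(\mathbb Z)$. So $\Lambda$ maps onto the orientation-preserving subgroup $\Delta^+$.

**Proposition 3.** *For every $R_0$ there are bounded, $\Delta$-invariant, $R_0$-null cocycles $c^2,c^3$ on $V$, of degrees two and three, with the following properties.*

*(a) The class $\eta^d\in\overline H_b^d(\Lambda)$ of $(w_0,\dots,w_d)\mapsto c^d(w_0v,\dots,w_dv)$ is nonzero.*

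*(b) The cocycle $c^3$ is the pointwise limit of a uniformly bounded sequence $\delta b_n$, where each $b_n$ is bounded, $\Delta$-invariant and $R_0$-null.*

By the usual prism homotopy, $\eta^d$ does not depend on $v\in V$.

*Proof.* **Step 1: cocycles on a free group.** We use a variant of Soma's volume classes [So]; compare [FFPS].

Let $M_0$ be a closed oriented hyperbolic $3$-manifold that fibres over the circle, with fibre $\Sigma$. Let $F$ be the fundamental group of $\Sigma$ minus an open disc. Let $\beta\in F$ be the boundary word, and let $q:F\to\pi_1\Sigma$ be the quotient map.

Isotope the monodromy to be the identity on the disc. This gives $\psi\in\mathrm{Aut}(F)$ and $\tau\in\pi_1M_0$ with
$$\psi(\beta)=\beta,\qquad q(\psi w)=\tau q(w)\tau^{-1}.$$
The fibration lifts to a smooth, Lipschitz, $\pi_1\Sigma$-invariant function $t:\mathbb H^3\to\mathbb R$. Choose its sign so that $t\circ\tau=t+1$.

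Since $\beta\in[F,F]$, there is a $2$-chain $z$ of $F$ with $\partial z=[\beta]-[1]$. The cycle $q_*z$ represents a fundamental class of $\Sigma$, which is nonzero in $H_2(M_0;\mathbb R)$. Let $\Omega$ be the lift to $\mathbb H^3$ of a closed $2$-form on $M_0$ with integral $1$ on this class.

For smooth $f:\mathbb R\to\mathbb R$ with $|f'|\le1$, integrate over geodesic triangles to define
$$\phi_f(y_0,y_1,y_2)=\int_{[y_0,y_1,y_2]}f(t)\,\Omega.$$
This cochain is alternating and $\pi_1\Sigma$-invariant. Geodesic triangles have bounded area, so $\phi_f$ is bounded when $f$ is. Geodesic tetrahedra have bounded volume, so Stokes' theorem gives $\|\delta\phi_f\|_\infty\le C$, with $C$ independent of $f$.

Put $\phi=\phi_{\mathrm{id}}$, and let $\phi_1$ correspond to the constant function $1$. Then $\phi\circ\tau^n=\phi+n\phi_1$. Write $\phi^o$ for the cochain on $\pi_1\Sigma$ obtained from the orbit of $o\in\mathbb H^3$. With $o'=\tau^{-n}o$, we get
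$$\phi^o(q_*\psi^nz)=\phi^{o'}(q_*z)+n.$$
Since $q_*z$ is a cycle, the prism homotopy gives $|\phi^{o'}(q_*z)-\phi^o(q_*z)|\le3C\|z\|_1$.

As $H_2(F)=0$, we can write $\psi z-z=\partial y$. Put $y_n=\sum_{i=0}^{n-1}\psi^iy$. Then $\|y_n\|_1\le n\|y\|_1$ and $\partial y_n=\psi^nz-z$. For every bounded $2$-cochain $h$ on $F$ it follows that
$$(\delta q^*\phi^o+\delta h)(y_n)=n+O(1).$$
So the class of $\delta q^*\phi^o$ has seminorm at least $1/\|y\|_1$.

Choose bounded smooth functions $f_n$ with $|f_n'|\le1$ and $f_n=\mathrm{id}$ on $[-n,n]$. The bounded cochains $q^*\phi_{f_n}^o$ converge pointwise to $q^*\phi^o$.

Given a proper invariant metric on $F$ and a number $R$, redefine all these $2$-cochains to be zero on triples of diameter at most $R$. Only finitely many orbits are affected, so the changes are uniformly bounded. We obtain an $R$-null $3$-cocycle on $F$ of positive seminorm. It is a uniformly bounded pointwise limit of coboundaries of bounded, invariant, $R$-null cochains.

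In degree two, take a homogeneous quasimorphism on $F$ that is not a homomorphism [Br]. Regard it as an alternating $1$-cochain, truncate it in the same way, and take its coboundary.

**Step 2: extension to $V$.** The group $\Delta$ is non-elementary hyperbolic and has no nontrivial finite normal subgroup. By [DGO] it contains a malnormal free subgroup of rank $\operatorname{rk}F+1$. Free factors are malnormal. Passing to a suitable free factor, we embed $F$ in $\Delta^+$ as a malnormal subgroup of $\Delta$.

The group $F$ is finitely generated and has no parabolics, so it acts cocompactly on the convex hull $A\subset\mathbb H^2$ of its limit set. Put $\mathcal X=V$ and $\mathbf Y=\Delta/F$, and fix $v\in V$. For $Y=gF$, put $A_Y=gA$ and $C_Y=gFv$, with the hyperbolic metric. Let $n_Y:\mathbb H^2\to A_Y$ be the nearest-point projection, which is $1$-Lipschitz.

We use two standard facts.

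* By malnormality and cocompactness, for each $r$ the intersections of the $r$-neighbourhoods of $A_Y$ and $A_Z$, for $Y\ne Z$, have uniformly bounded diameter.
* There is a constant $r_0$ such that, if $d(n_Yx,n_Yy)\ge r_0$, then the segment $[x,y]$ passes within $r_0$ of both $n_Yx$ and $n_Yy$.

Together they show that the sets $n_Y(A_Z)$ have uniformly bounded diameter.

Suppose that $d(x,A_Z)\le d(x,A_Y)$, and put $y=n_Zx$. We claim that $d(n_Yx,n_Yy)\le2r_0$. Otherwise some $u\in[x,y]$ is within $r_0$ of $n_Yx$. Then $d(x,u)\ge d(x,y)-r_0$, so $d(y,n_Yx)\le2r_0$. Applying $n_Y$ gives a contradiction.

Since $F$ acts freely on $V$, we can choose a $\Delta$-equivariant family of retractions $\pi_Y:V\to C_Y$ at uniformly bounded distance from $n_Y$. Let $\pi_Y(Z)$ consist of the points of $C_Y$ within a fixed large distance of $n_Y(A_Z)$. The claim gives (P1). Every point of $C_W$ lies in $W$, which gives (P2).

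Transport the cochains of Step 1 to the spaces $C_Y$ and apply Lemma 2. The resulting cochains on $V$ are $\Delta$-invariant. The maps $\pi_Y$ are uniformly coarsely Lipschitz, so for large $R$ these cochains are $R_0$-null by property 2. Property 1 gives (b).

By property 3, the extended cocycles restrict to the original ones on $Fv$. Since $F$ is free, the inclusion $F\to\Delta^+$ lifts to $\Lambda$. This gives (a). ∎

From now on, fix $c^2,c^3$ as in Proposition 3 with $R_0=112$.

## 5. Cocycles from $k$ points

Let $P=(p_1,\dots,p_k)$ be distinct points of $S$, where $k\ge7$. In this section isotopies fix $P$.

Let $\mathcal X(P)$ be the set of isotopy classes of essential simple oriented arcs that start at $p_1$, end at a point of $P$, and otherwise miss $P$. Loops at $p_1$ are allowed. Let $\mathbf Y(P)$ be the set of isotopy classes of closed discs that contain exactly three points of $P$, all in the interior, one of them being $p_1$. To put curves and arcs in minimal position, we use geodesics for a complete finite-area hyperbolic metric on $S\setminus P$.

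For $Y\in\mathbf Y(P)$, the essential curves in $Y\setminus P$ are the vertices of a Farey graph. Every essential simple arc in $Y$, with ends on $P\cup\partial Y$, is disjoint from exactly one such curve, called its *slope*. Arcs with disjoint interiors have slopes at distance at most $2$; see [MM, §2].

Let $C_Y$ be the quotient of the vertex set of this Farey graph by $\ker(\mathrm{PGL}_2(\mathbb Z)\to\Delta)$. It is identified with $V$ canonically up to $\Delta$. So it carries a canonical metric, and every $\Delta$-invariant cochain on $V$ defines a cochain on $C_Y$. No orientation is needed.

For $x\in\mathcal X(P)$, take the initial segment of $x$ up to its first intersection with $\partial Y$, or all of $x$ if there is no intersection. Let $\pi_Y(x)\in C_Y$ be the image of the slope of this segment.

If $Y\ne Z$, then $\partial Y$ and $\partial Z$ cross. Otherwise the two discs, which share $p_1$, would be nested or would cover $S$. Nested discs with the same marked points are isotopic, and covering $S$ would force $k\le5$. Thus $\partial Z\cap Y$ is a nonempty union of essential arcs. Let $\pi_Y(Z)$ be the set of points of $C_Y$ that are within distance $2$ of the image of the slope of each of these arcs. Its diameter is at most $4$.

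**Lemma 4.** *These data form a projection system with constant $4$. An arc contained in $W\in\mathbf Y(P)$ lies in $W$ in the sense of Section 3. If geodesic arcs $x_0,\dots,x_d$ miss a simple closed geodesic that meets the interior of $Y$, then their projections to $C_Y$ have diameter at most $4$.*

*Proof.* The proof of (P1) adapts Leininger's proof of the Behrstock inequality. Follow $x$ from $p_1$ until it first meets $\partial Y\cup\partial Z$. If it does so on $\partial Y$, or never does, then the segment defining $\pi_Y(x)$ has interior disjoint from $\partial Z$. Hence $\pi_Y(x)\in\pi_Y(Z)$. In the other case $\pi_Z(x)\in\pi_Z(Y)$.

An arc contained in $W$ misses $\partial W$, so it lies in $W$ for the same reason. This gives (P2).

In the last assertion, the closed geodesic contains an essential arc of $Y$ or is an essential curve in $Y$. The slopes of all the initial segments are within distance $2$ of the corresponding Farey vertex. ∎

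Let $c$ be a bounded, $\Delta$-invariant, $112$-null cochain on $V$ of degree $d\ge2$. Lemma 2 gives cochains $\hat c_P$ on $\mathcal X(P)$, natural under homeomorphisms of $S$.

The sets $\mathcal X(P)$ are the countable fibres of a covering space of the ordered configuration space. The group $\mathrm{Homeo}(S)$ acts on this covering. By naturality, $\hat c_P$ is locally constant in $P$.

Choose a Borel section $P\mapsto x_P$, defined almost everywhere, and put $(gx)_P=g(x_{g^{-1}P})$. For $g_i\in\mathrm{Homeo}(S,\mu)$, define
$$T_kc(g_0,\dots,g_d)=\int\hat c_P\bigl((g_0x)_P,\dots,(g_dx)_P\bigr)\,d\mu^k(P).\tag{3}$$
Naturality and the invariance of $\mu^k$ show that $T_kc$ is an invariant cochain. The map $T_k$ commutes with $\delta$. With $B=12\max(\|c^2\|_\infty,\|c^3\|_\infty)$, we have
$$\|T_kc^d\|_\infty\le B\qquad(d=2,3,\ k\ge7).\tag{4}$$

By Proposition 3(b), Lemma 2 and dominated convergence, $T_kc^3$ is the pointwise limit of the coboundaries $\delta T_kb_n$. Hence **$T_kc^3$ is exact**.

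## 6. Braiding at infinitely many scales

### A Cantor set

Choose a closed rectangle $K_0$ in an area-preserving chart, of area $2\kappa<1$. We define inductively $3^n$ rectangles *of level $n$*, each of area
$$a_n=\kappa3^{-n}(1+2^{-n}).$$
Cut each level-$n$ rectangle into three congruent rectangles, by cuts perpendicular to a longest side. Shrink each piece about its centre to area $a_{n+1}<a_n/3$. The resulting three rectangles are its *children*, numbered $1,2,3$.

The diameters tend to zero with the level. Let $K_n$ be the union of the level-$n$ rectangles, and put $K=\bigcap K_n$. For a rectangle $E$ of level $n$,
$$\mu(E\cap K)=\kappa3^{-n},\qquad\mu(E\setminus K)=\kappa6^{-n}.$$

Let $E^*$ be $E$ minus the interiors of its children. This is a four-holed sphere. Identify its Farey graph with the standard one so that $v_1=0$, $v_2=1$ and $v_3=\infty$ separate the first, second and third child, respectively, from the other two children.

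Define $\rho_E:\Lambda\to\mathrm{Homeo}(S,\mu)$ by sending $a,b$ to area-preserving Dehn twists about the curves $\infty,0$, supported in the interior of $E^*$. Choose the directions so that these twists act on the Farey graph as $a,b$.

### The section

For each $E$ and each $l\in\{1,2,3\}$, fix an oriented arc in $E^*$ of slope $v_l$, with both ends on the boundary of the $l$-th child. For $p$ in the interior of that child, join the two ends to $p$ by straight segments. This gives a simple loop $\gamma(E,p)$ that encloses the other two children.

Call a configuration $P$ *regular* if:

* $p_1\in K$, at least one other point of $P$ is in $K_0$, and at least two points are outside $K_0$;
* the smallest rectangle $E(P)$ containing $p_1$ and another point of $P$ satisfies $P\cap E(P)\subset K$.

For regular $P$, put $x_P=\gamma(E(P),p_1)$. For other $P$, let $x_P$ be the shortest Riemannian geodesic from $p_1$ to the nearest other point of $P$; it is unique almost everywhere. We use this Borel section in (3).

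### Test homomorphisms

A *colouring* assigns colours $\chi(E)\in\{1,\dots,s\}$ to some of the rectangles whose levels are perfect squares. Given a colouring, define
$$\rho_m(w_1,\dots,w_s)=\prod_{\substack{E\text{ coloured}\\ \operatorname{level}(E)\ge m}}\rho_E(w_{\chi(E)}).$$
The factors have disjoint supports, whose diameters tend to zero. So the product is a $\mu$-preserving homeomorphism. It is supported in $K_0$, and therefore lies in $G$ by the Alexander trick, which preserves area.

Thus $\rho_m:\Lambda^s\to G$ is a homomorphism. Its image preserves every rectangle and fixes $K\cup(S\setminus K_m)$ pointwise.

For $j\ge2$, put $k_j=3^{j^2}$. Let $t_{j,i}$ be the proportion of the level-$j^2$ rectangles that have colour $i$. The class $\eta^d$ is represented by
$$\bar c^{\,d}(w_0,\dots,w_d)=\frac13\sum_{l=1}^3c^d\bigl(w_0\nu(v_l),\dots,w_d\nu(v_l)\bigr).$$

**Proposition 5.** *Put $\lambda=\kappa^3e^{-\kappa}/9$. For every colouring, every $m$, and $d=2,3$,*
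$$\limsup_{j\to\infty}\Bigl\|\rho_m^*T_{k_j}c^d-\lambda\sum_{i=1}^st_{j,i}\,\mathrm{pr}_i^*\bar c^{\,d}\Bigr\|_\infty\le B\kappa2^{-m}.$$

*Proof.* Put $n=j^2$ and $k=3^n$, with $n\ge m$. We evaluate the integrand of (3), for $g_0,\dots,g_d$ in the image of $\rho_m$, on two disjoint sets of configurations. Neither set depends on the $g_r$.

Let $X'$ consist of those $P$ such that $p_1\notin K_m$ and some other point of $P$ is closer to $p_1$ than $K_m$ is. By dominated convergence, $\mu^k(X')\to1-\mu(K_m)$. On $X'$ we have $(g_rx)_P=x_P$ for all $r$. The integrand is alternating, so it vanishes there.

Let $X''$ consist of the regular $P$ for which $E(P)$ has level in $[n-j,n+j]$. We claim that $\mu^k(X'')\to\kappa$. Fix $p_1\in K$, and let $E^\pm$ be the rectangles of levels $n\pm j$ that contain it. Then:

* the probability that no other point is in $E^-$ is at most $(1-\kappa3^{j-n})^{k-1}$;
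* the expected number of other points in $E^+$ is at most $2\kappa3^{-j}$;
* the expected number of points in $E^-\setminus K$ is at most $\kappa6^j2^{-j^2}$.

These three quantities tend to zero. So does the probability that fewer than two points are outside $K_0$. This proves the claim. Consequently, the measure of the complement of $X'\cup X''$ tends to $\mu(K_m)-\kappa=\kappa2^{-m}$. On this complement the integrand is bounded by $B$.

Now let $P\in X''$, let $E=E(P)$, and let $g=\rho_m(w_1,\dots,w_s)$. The configuration $g^{-1}P$ is regular, with the same first point and the same rectangle $E$. So $(gx)_P$ is represented by $g(\gamma(E,p_1))$.

Only the twists belonging to $E$ and its descendants move points of $E$. Those belonging to proper descendants change the loop only inside the child containing $p_1$. That child is a disc with just one marked point, so by the Alexander trick they do not change the isotopy class.

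If $E$ is uncoloured, the integrand therefore vanishes. If $E$ has colour $i$, then its level is $n$, the only square in $[n-j,n+j]$, and
$$(gx)_P=\rho_E(w_i)\,\gamma(E,p_1).$$
There are two cases.

*Case 1: some child of $E$ does not contain exactly one point of $P$.* Consider $\partial E$ together with the boundaries of those children that contain at least two points. These curves are disjoint, essential and nonperipheral, and all the arcs $(g_rx)_P$ miss them. Their complementary component containing $p_1$ has at most two marked points. Hence, after passing to geodesic representatives, the interior of every $Y\in\mathbf Y(P)$ meets one of the curves. By Lemma 4 and Lemma 2(2), the integrand vanishes.

*Case 2: each child contains exactly one point.* Then $E\in\mathbf Y(P)$, and all the arcs are contained in $E$. Suppose that $p_1$ is in the $l$-th child, and write $g_r=\rho_m(w_{r,1},\dots,w_{r,s})$. By Lemma 2(3), the integrand equals
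$$c^d\bigl(w_{0,i}\nu(v_l),\dots,w_{d,i}\nu(v_l)\bigr).$$

It remains to compute the measure of Case 2. We may ignore the requirement of two points outside $K_0$, at a total cost of $o(1)$. For given $E$ and $l$ the measure is then
$$(k-1)(k-2)\Bigl(\frac{\kappa}{3k}\Bigr)^3(1-a_n)^{k-3}=\frac{\lambda+o(1)}{3k}.$$
Summing over $l$, over the $t_{j,i}k$ rectangles of colour $i$, and over $i$ proves the proposition. ∎

### Proof of Theorem A(b)

There are $2^{\mathfrak c}$ nonprincipal ultrafilters $\omega$ on $\{2,3,\dots\}$. By (4), the pointwise limit
$$C_\omega^d=\lim_{j\to\omega}T_{k_j}c^d$$
is a bounded cocycle on $\mathrm{Homeo}(S,\mu)$. For $d=3$ it is exact, being a pointwise limit of exact cocycles. Let $U_\omega^d$ be its class in $\overline H_b^d(G)$.

Uniform estimates pass to pointwise limits. So, with $t_{\omega,i}=\lim_{j\to\omega}t_{j,i}$, Proposition 5 gives
$$\rho_m^*U_\omega^d\longrightarrow\lambda\sum_it_{\omega,i}\,\mathrm{pr}_i^*\eta^d\qquad(m\to\infty).\tag{5}$$

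We verify the hypothesis of Lemma 1. Take a finite set of indices $(\omega,d)$ and a list $(\omega_1,d_1),\dots,(\omega_s,d_s)$ in it. For the finitely many ultrafilters involved, choose pairwise disjoint sets $J_\omega\in\omega$. For each $i$ and each $j\in J_{\omega_i}$, give colour $i$ to $\lfloor k_j/s\rfloor$ rectangles of level $j^2$, using different rectangles for different colours.

For the ultrafilters involved, $t_{\omega,i}=1/s$ if $\omega=\omega_i$, and $t_{\omega,i}=0$ otherwise. Since $\eta^{d_i}\ne0$, there is a continuous functional $\ell_i$ with $\ell_i(\eta^{d_i})=s/\lambda$. Lemma 1 now shows that the classes $U_\omega^d$ are free generators. ∎

For $d=3$ and for every $d\ge5$, there are $2^{\mathfrak c}$ monomials of degree $d$ that contain a generator of degree three. They are exact. This proves Theorem A(a) in these degrees, and also shows that $\dim\overline H_b^2(G)=2^{\mathfrak c}$.

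**Remark.** The tests and their isotopies are supported in $K_0$, which may be placed in any open set. Capping off boundary circles therefore gives the conclusions of the preceding paragraph for every compact connected surface with boundary, including the disc. Here the homeomorphisms are taken to be the identity near the boundary.

## 7. Degrees two and four

**Lemma 6.** *A homogeneous quasimorphism $\varphi$ on a perfect Polish group is continuous.*

*Proof.* The set $N_n$ of products of $n$ commutators is analytic, and these sets cover the group. So one of them is nonmeagre. By Pettis' theorem, some $N_{2n}$ is a neighbourhood of the identity, and $\varphi$ is bounded on it.

We finish with Shtern's argument. Given $f$ and $r\ge1$, we have $f^{-r}g^r\in N_{2n}$ for all $g$ near $f$. Then $|\varphi(g)-\varphi(f)|\le C/r$, with $C$ independent of $r$. ∎

**Proposition 7.** *For every closed connected surface, the space of continuous homogeneous quasimorphisms on $G$ is infinite dimensional modulo homomorphisms.*

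*Proof.* This is proved in [CHMSS] for the sphere, in [EPP] for orientable surfaces of positive genus, and in [B3, Theorem 2] for nonorientable surfaces of genus at least two.

Let $S=\mathbb{RP}^2$. Böke [Bö, Theorem 1.1] proved that the space of homogeneous quasimorphisms on $\mathrm{Homeo}_0(S)$ is infinite dimensional. This group is perfect and Polish, so they are all continuous. It suffices to show that such a quasimorphism $\varphi$ is zero whenever $\varphi|_G$ is a homomorphism.

A homeomorphism supported in a closed disc is a commutator, by Anderson's infinite repetition trick. The same holds for its powers, so $\varphi$ vanishes on it. Since $H_1(S;\mathbb R)=0$, Fathi's theorem shows that $G$ is generated by elements supported in discs. Hence $\varphi|_G=0$.

Let $f\in\mathrm{Homeo}_0(S)$. Choose a projective line that is null for both $\mu$ and $f_*\mu$. All but countably many lines through a given point will do. Cut along this line to obtain a disc. By Oxtoby–Ulam, some homeomorphism $h$ of this disc, fixing the boundary, satisfies $h_*f_*\mu=\mu$.

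Regard $h$ as a homeomorphism of $S$. By the Alexander trick it is isotopic to the identity, and it is a limit of homeomorphisms supported in closed discs of $S$. So $\varphi(h)=0$ and $hf\in G$. Therefore $|\varphi(f)|$ is at most the defect of $\varphi$. A bounded homogeneous quasimorphism is zero. ∎

It follows that $\dim\overline{EH}_b^2(G)\ge\mathfrak c$. For degree four we use a version of Lax's periodic approximation.

**Lemma 8.** *Let $\varphi$ be a continuous homogeneous quasimorphism on $G$ that is not a homomorphism. Then some countable subgroup $H<G$ fixes a disc pointwise and satisfies $[\delta\varphi]|_H\ne0$.*

*Proof.* Choose $f_1,f_2$ with $\varphi(f_1f_2)\ne\varphi(f_1)+\varphi(f_2)$. This is an open condition on the pair. Take a fine smooth triangulation of $S$, with open triangles $O_i$.

The numbers $n_i=\mu(O_i)$ and $m_{ij}^r=\mu(f_rO_i\cap O_j)$ satisfy
$$\sum_jm_{ij}^r=n_i=\sum_jm_{ji}^r\qquad(r=1,2).$$
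This system is homogeneous and rational. It therefore has a solution in nonnegative integers with exactly the same zero entries. From now on $n_i,m_{ij}^r$ denote such a solution.

Let $D$ be a very small round disc, and let $\iota$ be a reflection of $D$. Choose a set $\mathcal E_i$ of $n_i$ area-preserving embeddings $D\to O_i$ with disjoint images. There is a permutation $\sigma_r$ of $\mathcal E=\bigcup\mathcal E_i$ that sends exactly $m_{ij}^r$ elements of $\mathcal E_i$ into $\mathcal E_j$.

For $e\in\mathcal E_i$ with $\sigma_re\in\mathcal E_j$, choose an area-preserving embedding $e_r:D\to O_i\cap f_r^{-1}O_j$. If $D$ is small enough, these can be chosen with disjoint images for each fixed $r$.

Consider two equally indexed finite families of disjoint measure-preserving embeddings of $D$ in an open triangle. After precomposing some of the embeddings with $\iota$, the two families differ by a measure-preserving homeomorphism of the closed triangle that fixes its boundary. Indeed, the Schoenflies theorem gives a homeomorphism, and Oxtoby–Ulam corrects it on the complement of the discs.

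Hence there are $u_r,u_r'\in G$, preserving each triangle, such that $u_re=e_r$ and $u_r'f_re_r=\sigma_re$, in both cases up to $\iota$. The maps $g_r=u_r'f_ru_r$ permute the finite set $\mathcal E\cup\mathcal E\iota$. So a finite-index subgroup $H$ of $\langle g_1,g_2\rangle$ fixes each disc $e(D)$ pointwise.

If the triangulation is fine enough, then $g_r$ is close to $f_r$, and $\varphi$ is not a homomorphism on $\langle g_1,g_2\rangle$. Restriction to a finite-index subgroup is injective on $H_b^2$, so $[\delta\varphi]|_H\ne0$. ∎

**End of the proof of Theorem A.** Take $\varphi$ from Proposition 7 and $H$ from Lemma 8. Carry out Section 6 with $K_0$ inside the disc fixed by $H$. Then $H$ commutes with the images of all the tests.

Since $H$ is countable, $\dim H_b^2(H)\le\mathfrak c$. So the subspace $\mathcal U$ of $\operatorname{span}\{U_\omega^2\}$ consisting of the classes that vanish on $H$ has dimension $2^{\mathfrak c}$.

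Let $0\ne U\in\mathcal U$. Apply (5) with $s=1$ and a colouring that singles out one ultrafilter occurring in $U$. For large $m$ this gives a test $\rho_m:\Lambda\to G$ with $u=\rho_m^*U\ne0$.

Pull back along the homomorphism $H\times\Lambda\to G$. Second bounded cohomology of a product is the direct sum of that of the factors [Mo, §12]. Hence $U$ pulls back to $\mathrm{pr}_2^*u$, and $[\delta\varphi]$ pulls back to $\mathrm{pr}_1^*y+\mathrm{pr}_2^*y'$ with $y\ne0$.

Choose functionals with $\ell_1(y)=\ell_2(u)=1$. By the computation leading to (1), the functional $L$ takes the value $1$ on the pullback of $[\delta\varphi]\smile U$. So multiplication by $[\delta\varphi]$ embeds $\mathcal U$ in $\overline{EH}_b^4(G)$. ∎

## 8. Proof of Theorem B

**Classes on the quotient.** Let $Q$ be an acylindrically hyperbolic quotient of $\pi_1M$. Its quotient by its maximal finite normal subgroup is again acylindrically hyperbolic [Hu, §5]. So we may assume that $Q$ has no nontrivial finite normal subgroup. Its centre is finite [Os, §7], and hence trivial.

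Choose a hyperbolically embedded $F_3<Q$. By [FPS, Corollary 2], restriction $EH_b^d(Q)\to EH_b^d(F_3)=H_b^d(F_3)$ is onto for $d\ge2$. Lift $F_3$ to $\pi_1M$, and let $F$ be a rank-two free factor on which the orientation character vanishes. As $F$ is a retract of $F_3$, the map $EH_b^d(Q)\to\overline H_b^d(F)$ is also onto.

The spaces $\overline H_b^2(F)$ and $\overline H_b^3(F)$ are infinite dimensional [Br, So]. Choose $\mathfrak c$ linearly independent classes $u_\alpha$ in each, and choose exact extensions $\tilde u_\alpha$ to $Q$.

**Transfer.** We use the transfer of [BM], in the form given in [Ni]. Let $\widetilde M\to M$ be the regular cover with group $Q$. Each $g\in G$ has a lift $\tilde g$ that commutes with $Q$. This lift is unique because $Q$ has trivial centre.

Choose an equivariant Borel map $\xi:\widetilde M\to Q$ with $\xi^{-1}(1)$ relatively compact, and put
$$\Theta c(g_0,\dots,g_d)=\int_Mc\bigl(\xi(\tilde g_0^{-1}\tilde x),\dots,\xi(\tilde g_d^{-1}\tilde x)\bigr)\,d\mu(x).$$
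The integrand does not depend on the lift $\tilde x$ of $x$, and it takes finitely many values. So $\Theta$ is a cochain map on both bounded and ordinary cochains. The classes $U_\alpha=\Theta\tilde u_\alpha$ are therefore exact.

**Freeness.** We use the pushing maps of [BM] and [B2, §4]. Fix $s$. Since $\dim M\ge3$, there are $s$ disjoint embedded figure-eights, each representing the two generators of $F$ up to simultaneous conjugation. Their circles preserve orientation, so they have trivial normal bundles.

Choose thin tubes $A_i,A_i'$ about the two circles of the $i$-th figure-eight, meeting only near its vertex. By Moser's theorem, each tube has coordinates $(\vartheta,y)\in\mathbb R/\mathbb Z\times D^{\dim M-1}$ in which $\mu$ is a constant multiple of the product measure. In each tube take the map
$$(\vartheta,y)\mapsto(\vartheta-\zeta_\varepsilon(y),y),$$
where the smooth function $\zeta_\varepsilon$ vanishes near the boundary and equals $1$ outside an $\varepsilon$-collar of it. These maps define a homomorphism $\rho_\varepsilon:F^s\to G$.

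Every point $x$ outside the collars is fixed by the image of $\rho_\varepsilon$. Take its lift with $\xi(\tilde x)=1$. The formula $\widetilde{\rho_\varepsilon(w)}^{\,-1}\tilde x=\gamma_x(w)\tilde x$ defines a homomorphism $\gamma_x:F^s\to Q$, and the integrand at $x$ is $\gamma_x^*c$. Only finitely many homomorphisms $\gamma_x$ occur.

If $x\in A_i\cap A_i'$, then $\gamma_x$ is conjugate to $\mathrm{pr}_i:F^s\to F<Q$. For the other $x$ its image is cyclic, so it contributes zero in bounded cohomology. The measure of the collars tends to zero. Hence
$$\rho_\varepsilon^*U_\alpha\longrightarrow\sum_i\mu(A_i\cap A_i')\,\mathrm{pr}_i^*u_\alpha\qquad(\varepsilon\to0).$$
All the coefficients are positive. Hahn–Banach supplies the functionals required in Lemma 1, so the $U_\alpha$ are free generators.

**The upper bound in degree two.** By Fathi's theorem, the kernel $N$ of the mass flow is a perfect Polish group containing $[G,G]$. By Lemma 6 and separability, $N$ has at most $\mathfrak c$ homogeneous quasimorphisms. A homogeneous quasimorphism on $G$ that vanishes on $[G,G]$ is a homomorphism. So $\dim EH_b^2(G)\le\mathfrak c$. ∎
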